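# A Short Proof of Quantified Derandomization for Linear Threshold Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

Tell (2017) gave a deterministic algorithm that finds the majority value of a depth-$d$ linear threshold circuit with $n^{1+\exp(-d)}$ wires, provided that the circuit takes the other value on at most $2^{n^{1-1/(5d)}}$ inputs. His algorithm runs in time $n^{O((\log\log n)^2)}$, and its analysis tracks approximations to the circuit through a sequence of pseudorandom restrictions.

We give a short, self-contained proof of this theorem. The new algorithm runs in polynomial time and allows more wires. It finds a large subcube on which the circuit is *exactly* one threshold gate, and then looks at the sign of that gate's threshold. Impagliazzo, Paturi, and Saks (1997) proved that such subcubes exist. We construct one using a greedy procedure and the method of conditional expectations.

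## 1 Introduction

Derandomizing a circuit class means deterministically finding the majority value of a given circuit, under the promise that few inputs yield the other value. In the standard problem, "few" means a third of all inputs. In *quantified derandomization*, introduced by Goldreich and Wigderson [GW14], the number of exceptional inputs is bounded by a parameter $B(n)$, which may be far smaller than $2^n$.

Tell [Tel17] solved this problem in almost-polynomial time for constant-depth linear threshold circuits with slightly more than linearly many wires. He also showed that a modest increase in the number of wires handled would imply $\mathcal{NEXP}\not\subseteq\mathcal{TC}^0$. This makes it worthwhile to understand the algorithm in its simplest form.

### 1.1 Our results

Let $\mathcal C_{n,d,w}$ denote the linear threshold circuits with $n$ inputs, depth at most $d$, and at most $w$ wires.

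**Theorem 1.1** (quantified derandomization in polynomial time). *Fix $d\ge1$, and let $\epsilon=3^{-d}/(2d)$ and $B(n)=2^{n^{1-1/(5d)}}$. There is a deterministic polynomial-time algorithm with the following behavior on every $C\in\mathcal C_{n,d,n^{1+\epsilon}}$:*

1. *It accepts if $C$ rejects at most $B(n)$ inputs.*
2. *It rejects if $C$ accepts at most $B(n)$ inputs.*

Here we disregard the finitely many $n$ with $2B(n)\ge 2^n$, for which the two cases can overlap.

The main theorem of [Tel17] (Theorem 1.1 there) is the same statement with the smaller value $\epsilon=2^{-10d}$ and with running time $n^{O((\log\log n)^2)}$. Tell also proves a general trade-off between $\epsilon$ and $B(n)$. Theorem 5.1 below recovers that trade-off, with his factor $d\cdot30^{d-1}$ improved to $3^{d-1}$. As far as we know, no polynomial-time algorithm for these problems has appeared before.

Our main point is the simplicity of the proof, which is given in full in Section 5 and relies on no outside result. It uses no pseudorandom generator, no limited independence, no concentration or Berry–Esseen bound, and no critical-index analysis. It treats gates of small and large fan-in alike. The circuit is never approximated, so there is no error to control from one layer to the next.

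We do not revisit the other, independent results of [Tel17], namely the reduction from standard derandomization and the generator for depth two.

### 1.2 Organization

Section 2 describes earlier work and the ideas that we borrow. Section 3 outlines the argument, Section 4 fixes conventions, and Section 5 contains the proof.

## 2 Background and previous work

### 2.1 Restrictions and lower bounds

The closest earlier argument is the wire lower bound for parity of Impagliazzo, Paturi, and Saks [IPS97]. They show that for a layer of threshold gates with $kn$ wires, some restriction keeps $\Omega(n/k^2)$ variables alive and leaves each gate depending on at most one of them. Their restriction is drawn from a distribution tailored to the circuit.

Our Proposition 5.3 is an algorithmic version of their lemma. The existence statement is theirs. So is the idea of dividing variables among the gates and setting each gate's share along or against the signs of its weights. Our contribution is a greedy construction that makes the analysis immediate and that can be derandomized directly.

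Chen, Santhanam, and Srinivasan [CSS18] proved average-case lower bounds by assigning uniformly random values instead. Under such restrictions, gates typically become only close to constant. Recently, Zhou and Li [ZL26] improved the worst-case bound of [IPS97]. Their restriction keeps more variables alive than ours, and its analysis uses a dyadic decomposition of the weights, biased rounding, and the Berry–Esseen theorem.

### 2.2 Derandomization of threshold circuits

Like [GW14, Tel17], we look for a subcube that is larger than the set of exceptional inputs and on which the circuit is simple. Tell finds it by derandomizing the restrictions of [CSS18] with the generator of Gopalan, Kane, and Meka [GKM15]. He then needs a separate lemma to show that nearly constant gates remain so under later restrictions. Kabanets and Lu [KL18] extended his theorem to polynomial threshold gates, again through pseudorandom restrictions and approximation. See [Tel22] for a survey.

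Hatami, Hoza, Tal, and Tell [HHTT21] constructed a pseudorandom generator for sparse threshold circuits. It solves the standard problem, but its seed length is $n^{1-\exp(-O(d))}$, so it does not give the running time considered here. Chen and Tell [CT19] showed that quantified derandomization with $n^{1+c^{-d}}$ wires, for a small enough constant $c>1$ and suitable $B(n)$, already implies $\mathcal{NEXP}\not\subseteq\mathcal{TC}^0$. Our parameters do not reach that range.

### 2.3 Deterministic approximate counting

We use the method of conditional expectations [ES73, Rag88], which here requires estimating the distribution of a sum of independent variables. We do this by retaining a few representative partial sums, an idea from work on halfspaces and on counting knapsack solutions [MZ13, GKM10, ŠVV12]. The specific step of sorting a list and keeping evenly spaced entries goes back at least to Munro and Paterson [MP80]. We need only additive error, and we include the short proof.

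## 3 Overview of the proof

The task is to remove the bottom layer of a circuit with $kn$ wires while keeping $\Omega(n/k^2)$ variables alive.

Consider one gate whose live variables have total absolute weight $W$. The gate is constant unless the contribution of the fixed variables falls in a window of length $2W$. Suppose that the gate owns $M$ disjoint sets of fixed variables, called *columns*, each of total absolute weight at least $W$. Set every column against the signs of the weights, and then flip the columns one by one. Each flip raises the gate's sum by at least $2W$, so the sum visits the window at most once. If we flip a random number of columns, the gate therefore stays undecided with probability at most $1/M$. This holds however the other gates set their own columns.

The columns are found greedily. Whenever we declare a variable live, each gate that reads it takes its $M$ heaviest unused variables. Each of these is at least as heavy as the gate's *next* live variable. The only live variable not covered in this way is the gate's first one, and we simply allow the gate to depend on it.

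A live variable thus uses up $O(kM)$ other variables. Taking $M=16k$ makes failures rare enough that we can afford to fix the live variables of the gates that fail. Finally, each failure is the event that a sum of independent terms lies in an interval. We can estimate such probabilities deterministically, and so we can make the random choices by conditional expectations.

## 4 Preliminaries

Boolean values are $\pm1$, and a circuit *accepts* when it outputs $-1$. Let $\operatorname{sgn}(a)=1$ for $a\ge0$, and $\operatorname{sgn}(a)=-1$ otherwise. A *linear threshold function* (LTF) $\Phi=(w,\theta)$ is the map $x\mapsto\operatorname{sgn}(\langle w,x\rangle-\theta)$, where the weights $w_i$ and the threshold $\theta$ are real.

A linear threshold circuit is an acyclic circuit of LTF gates. It need not be layered. Its number of wires is the sum of the fan-ins, and its depth is the largest number of gates on a path. We discard gates that have no path to the output. A gate *reads* a variable if a wire connects them, and a *bottom gate* is a gate with no other gate among its inputs.

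A *restriction* $\rho$ fixes some variables and keeps the others *alive*. We write $C|_\rho$ for the resulting function of the live variables.

As in [Tel17], weights and thresholds are only added, subtracted, and compared. Every real number that we derive from them is a signed sum of polynomially many of them. Hence our time bounds hold when these operations have unit cost. They also hold, up to a polynomial factor in the input length, when the numbers are integers written in binary.

## 5 The quantified derandomization algorithm

We prove the following general form of Theorem 1.1.

**Theorem 5.1** (Theorem 1.1, general form). *Fix $d\ge1$ and $\epsilon>0$, and let $\delta=3^{d-1}\epsilon$ and $B(n)=\frac1{10}\cdot2^{n^{1-\delta}}$. There is a deterministic polynomial-time algorithm with the following behavior, for every $n$ and every $C\in\mathcal C_{n,d,n^{1+\epsilon}}$:*

1. *It accepts if $C$ rejects at most $B(n)$ inputs.*
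2. *It rejects if $C$ accepts at most $B(n)$ inputs.*

This implies [Tel17, Thm. 5.1], where $\delta=d\cdot30^{d-1}\epsilon$ and so $B(n)$ is no larger than ours. For Theorem 1.1, take $\epsilon=3^{-d}/(2d)$. Then $\delta=1/(6d)$, so $B(n)\ge2^{n^{1-1/(5d)}}$ for all large $n$, and the remaining input lengths are handled by exhaustive search.

The theorem follows from a restriction algorithm, which we construct in Section 5.1.

**Proposition 5.2** (deterministic restriction algorithm). *Fix $d\ge1$. Given an integer $k\ge1$ and a circuit $C\in\mathcal C_{n,d,kn}$, one can deterministically find, in time $\operatorname{poly}(n,k)$:*

1. *A restriction $\rho$ that keeps at least $n/(12k)^{3^{d-1}-1}$ variables alive.*
2. *An LTF $\Phi$ that equals $C|_\rho$ on every input.*

**Proof of Theorem 5.1.** If $n^\epsilon<24^{3^{d-1}-1}$, then $n$ is bounded by a constant, and we find the majority value of $C$ by exhaustive search.

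Otherwise, let $k$ be the least positive integer such that $C$ has at most $kn$ wires, so that $k\le2n^\epsilon$. Proposition 5.2 gives an LTF $\Phi=(w,\theta)$ that equals $C|_\rho$ and has
$$
\ell\;\ge\;\frac{n}{(24n^\epsilon)^{3^{d-1}-1}}\;=\;n^{1-\delta}\cdot\frac{n^\epsilon}{24^{3^{d-1}-1}}\;\ge\;n^{1-\delta}
$$
variables. Let $\sigma=\operatorname{sgn}(-\theta)$. The algorithm accepts if and only if $\sigma=-1$.

In every pair $\{x,-x\}$, one point has a non-negative inner product with $w$ and the other has a non-positive one. Therefore $\Phi$ equals $\sigma$ on at least one point of each pair. It follows that $C$ outputs $\sigma$ on at least $2^{\ell-1}>B(n)$ inputs, so $\sigma$ is not the exceptional value. ∎

### 5.1 Deterministic restriction algorithm

#### 5.1.1 Restricting one layer

**Proposition 5.3** (restricting a layer of LTFs). *Given an integer $k\ge1$ and a collection of LTF gates over $n$ variables with at most $kn$ wires in total, one can deterministically find a restriction such that:*

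1. *At least $n/(12k)^2$ variables remain alive.*
2. *Each restricted gate depends on at most one variable, which the algorithm identifies.*

*The running time is polynomial in $n$, $k$, and the number of gates.*

The last step of the proof uses the following lemma, which is proved in Section 5.2.

**Lemma 5.4** (conditional expectations for interval tests). *Suppose that we are given $q$ tests. Test $e$ consists of an integer $r_e\ge0$, an interval $J_e=[\alpha_e,\beta_e)$, and functions $f_{e,1},\dots,f_{e,m}:[M]\to\mathbb R$, listed by their values. For $t\in[M]^m$, define*
$$
\operatorname{cost}(t)=\sum_{e=1}^q r_e\cdot\mathbf 1\Big[\sum_{h=1}^m f_{e,h}(t_h)\in J_e\Big].
$$
*Let $R=\sum_e r_e$, and let $\mathbf t$ be uniform in $[M]^m$. Then one can deterministically find, in time $\operatorname{poly}(q,m,M,R)$, a point $t$ with $\operatorname{cost}(t)\le\mathbb E[\operatorname{cost}(\mathbf t)]+1/4$.*

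**Proof of Proposition 5.3.** Let $M=16k$.

**Step 1: Choosing the live variables.** Let the *pool* be the set of variables that are read by at most $2k$ gates. It contains at least $n/2$ variables. Start with $L=\emptyset$, and repeat the following until the pool is empty:

> Move an arbitrary variable $i$ from the pool to $L$. Then go through the gates that read $i$, one at a time. Among the pool variables that the gate reads, remove the $M$ whose weights in that gate are largest in absolute value, or all of them if there are fewer than $M$. The removed variables form a *row* of that gate.

An iteration removes at most $1+2kM\le33k^2$ variables from the pool, so
$$
|L|\ge n/(66k^2). \tag{5.1}
$$

We will fix every variable outside $L$. Gates that read no variable of $L$ then become constant, so we ignore them. Call the other gates $\Phi_1,\dots,\Phi_m$.

Consider $\Phi_g=(w,\theta)$, where $w_j=0$ for each variable $j$ that it does not read. Let $i_0,i_1,\dots,i_{r_g}$ be the variables of $L$ that it reads, in the order in which they entered $L$. Put
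$$
W_g=\sum_{s=1}^{r_g}|w_{i_s}|,
$$
and note that this sum omits $i_0$.

For $1\le s\le r_g$, look at the row that $\Phi_g$ received when $i_{s-1}$ entered $L$. The variable $i_s$ was in the pool at that time and was not taken. Hence the row has exactly $M$ variables, and each variable $j$ in it satisfies $|w_j|\ge|w_{i_s}|$.

Stack these $r_g$ rows into the *table* of $\Phi_g$. The table has $M$ columns, and **each column has total absolute weight at least $W_g$** in $\Phi_g$. The tables of different gates are disjoint from one another and from $L$.

**Step 2: Assigning the other variables.** Each $t\in[M]^m$ defines an assignment $z(t)$ to the variables outside $L$. For each gate $\Phi_g=(w,\theta)$, a variable $j$ in its table is set to $\operatorname{sgn}(w_j)$ if it lies in one of the first $t_g$ columns, and to $-\operatorname{sgn}(w_j)$ otherwise. The remaining variables outside $L$ are set to $1$.

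For $\Phi_g=(w,\theta)$ and $b\in\{-1,1\}$, define
$$
a_{g,b}(t)=b\,w_{i_0}+\sum_{j\notin L}w_j\,z_j(t)-\theta .
$$
Call the pair $(g,b)$ *bad* for $t$ if $a_{g,b}(t)\in[-W_g,W_g)$.

The variables $i_1,\dots,i_{r_g}$ contribute a number in $[-W_g,W_g]$ to the gate's sum. So if $(g,b)$ is not bad, then under $z(t)$ the gate outputs $\operatorname{sgn}(a_{g,b}(t))$ whenever $x_{i_0}=b$. In particular, a gate that belongs to no bad pair depends on $x_{i_0}$ at most.

Now fix all coordinates of $t$ except $t_g$. Increasing $t_g$ by one flips one column of $\Phi_g$, which increases $a_{g,b}(t)$ by at least $2W_g$. The interval $[-W_g,W_g)$ is half-open and has length $2W_g$, so at most one value of $t_g$ makes $(g,b)$ bad. For uniform $\mathbf t$, each pair is therefore bad with probability at most $1/M$.

Let $\operatorname{cost}(t)$ be the sum of $r_g$ over all bad pairs $(g,b)$. Each variable of $L$ is read by at most $2k$ gates, so $\sum_g r_g\le2k|L|$. Hence
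$$
\mathbb E[\operatorname{cost}(\mathbf t)]\le\frac2M\sum_g r_g\le\frac{|L|}4. \tag{5.2}
$$

**Step 3: Finding the restriction.** The variables in the table of $\Phi_h$ are determined by $t_h$ alone. Thus each $a_{g,b}(t)$ is a constant plus a sum of $m$ explicit functions, the $h$-th of which depends only on $t_h$. After absorbing the constant into the interval, we can apply Lemma 5.4 with one test for each pair $(g,b)$. By (5.2), it finds $t$ with
$$
\operatorname{cost}(t)\le|L|/4+1/4\le|L|/2.
$$

Fix the variables outside $L$ according to $z(t)$. For every gate $\Phi_g$ that belongs to a bad pair, also fix its variables $i_1,\dots,i_{r_g}$ to $1$. Now every gate depends on at most its own variable $i_0$. At most $\operatorname{cost}(t)$ variables of $L$ were fixed. By (5.1), the number of live variables is at least $|L|/2\ge n/(132k^2)\ge n/(12k)^2$. ∎

#### 5.1.2 Restricting the whole circuit

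**Proof of Proposition 5.2.** We use induction on $d$. If $C$ has depth one, it is already an LTF, and we keep all variables alive.

Otherwise, apply Proposition 5.3 to the bottom gates of $C$. This leaves $n'\ge n/(12k)^2$ live variables. Each bottom gate now computes a constant, a variable, or the negation of a variable, and two evaluations tell us which.

Delete the bottom gates and substitute these functions into the gates that they fed. Constants and fixed variables are absorbed into thresholds, negations are absorbed into weights, and parallel wires are merged. The resulting circuit computes exactly the restriction of $C$. It has depth at most $d-1$, and it has at most $kn\le k'n'$ wires, where $k'=144k^3$.

Since $12k'=(12k)^3$, the induction hypothesis gives a further restriction that turns this circuit into an explicit LTF and keeps at least
$$
\frac{n'}{(12k')^{3^{d-2}-1}}\;\ge\;\frac{n}{(12k)^2\cdot(12k)^{3^{d-1}-3}}\;=\;\frac{n}{(12k)^{3^{d-1}-1}}
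$$
variables alive. There are at most $d-1$ rounds, and each takes time $\operatorname{poly}(n,k)$. ∎

### 5.2 Proof of the conditional expectations lemma

**Proof of Lemma 5.4.** If $R=0$ or $m=0$, any $t$ will do. Otherwise, let $N=16m^2R$.

**Estimating one probability.** Let $\mathbf y_1,\dots,\mathbf y_m$ be independent, where each $\mathbf y_h$ is a uniformly chosen entry of a given list of $M$ reals. We build lists $S_0,\dots,S_m$ of $N$ reals each, allowing repetitions. The list $S_0$ consists of zeros. To obtain $S_h$, form all $NM$ sums of an entry of $S_{h-1}$ and an entry of the $h$-th given list. Sort them in non-decreasing order, and keep the entries in positions $M,2M,\dots,NM$.

Let $\mathbf s_h$ be a uniformly chosen entry of $S_h$. We claim that for every real $\alpha$,
$$
\big|\Pr[\mathbf s_h<\alpha]-\Pr[\mathbf y_1+\dots+\mathbf y_h<\alpha]\big|\le h/N. \tag{5.3}
$$
This is clear for $h=0$. For $h\ge1$, apply the induction hypothesis at $\alpha-y$ and average over $y\sim\mathbf y_h$. This shows that the fraction of the $NM$ sums that lie below $\alpha$ is within $(h-1)/N$ of $\Pr[\mathbf y_1+\dots+\mathbf y_h<\alpha]$. If exactly $c$ of the sums lie below $\alpha$, then exactly $\lfloor c/M\rfloor$ of the kept entries do. Passing to $S_h$ therefore changes the fraction by less than $1/N$, which proves (5.3).

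Applying (5.3) at both endpoints, the list $S_m$ gives the probability that $\mathbf y_1+\dots+\mathbf y_m$ lies in any interval $[\alpha,\beta)$, up to an error of $2m/N$.

**Fixing the coordinates.** Apply this estimate to each test $e$, with $\mathbf y_h=f_{e,h}(\mathbf t_h)$. A coordinate that is already fixed is represented by a list of $M$ equal entries. In this way we can compute the expectation of $\operatorname{cost}(\mathbf t)$, conditioned on any fixed coordinates, up to an error of $2mR/N=1/(8m)$.

Fix $t_1,\dots,t_m$ in order, each time choosing the value with the smallest estimated conditional expectation. Some value does not increase the true conditional expectation, so the chosen value increases it by at most $2\cdot1/(8m)$. After $m$ steps we have $\operatorname{cost}(t)\le\mathbb E[\operatorname{cost}(\mathbf t)]+1/4$. In total we compute $qmM$ estimates, and each one sorts $m$ lists of length $NM$. ∎
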